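\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\sfk}{\mathsf k}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
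\newcommand{\bz}{\mathbf z}
\newcommand{\Gr}{\overline{G^r}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title[Cubes and powers of monomial ideals]
{Contracting Cubical Complexes \& Resolving Powers of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff
proved that each power of a square-free monomial ideal of projective
dimension one has a minimal free resolution supported on a cubical
complex built from a tree. We give a short, elementary proof of their
theorem. The subcomplexes that control exactness are cut out by
triangular systems of linear inequalities, and can be contracted by
lowering one coordinate at a time.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Taylor~\cite{T} and of Bayer and Sturmfels~\cite{BS},
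labeled cell complexes have been a standard way to write down free
resolutions of monomial ideals. It is harder to find complexes that
minimally resolve all the powers of an ideal. Engstr\"om and
Nor\'en~\cite{EN} did so for edge ideals of paths.

A square-free monomial ideal $I$ of projective dimension one has a
minimal free resolution supported on a tree $G$, by a result of Faridi
and Hersey~\cite{FH}. From this tree Cooper, El Khoury, Faridi,
Mayes-Tang, Morey, \c{S}ega and Spiroff~\cite{Powers} built a cubical
complex $\Gr$ for each $r>0$. Their main theorem states that $\Gr$
supports a minimal free resolution of $I^r$.

Their proof passes through the Rees algebra. They bound the number of
generators of each localization of $I$, apply a theorem of
Tchernev~\cite{Tc} to show that $I$ is of linear type, and deduce that
the Rees algebra is a complete intersection. They then compute the
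differential on $\Gr$ and match it with a strand of a Koszul complex.
In~\cite{Morse} the same authors obtain a minimal cellular resolution
of $I^r$ by a longer route, from a Morse matching on the Taylor complex
and a study of its gradient paths. These are the two proofs we know of,
and they leave the following question.

\begin{question}\label{q:main}
Can one see from the shape of $\Gr$ alone that it supports a minimal
free resolution of $I^r$?
\end{question}

We show that one can. A vertex of $\Gr$ is a way of placing $r$ tokens
on the vertices of $G$. Its label divides a given monomial exactly when
certain subtrees of $G$ each hold enough tokens. In the coordinates in
which $\Gr$ is embedded, these conditions are linear inequalities in
which only the first nonzero coefficient can be negative.
Lemma~\ref{l:contract} shows that the unit cubes spanned by the
solutions of such a system form a contractible complex, and this gives
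exactness. Minimality follows by comparing opposite facets of a cube.

The result is Theorem~\ref{t:main}, which is the theorem
of~\cite{Powers} for the same complex, over any field, and for any
choice of the tree and its root. Once the tree is given, the only
outside result used is the acyclicity criterion of~\cite{BS}, whose
brief proof we recall. We need no Rees algebra, Koszul complex or Morse
theory, and we do not need to know the minimal generators of $I^r$
beforehand. The structure of the Rees algebra becomes a consequence
(Corollary~\ref{c:rees}), and the same proof resolves products of ideals
generated by subtrees (Corollary~\ref{c:products}).

Several ingredients come from earlier work. The complex $\Gr$ and its
coordinates are those of~\cite{Powers}. The subtrees in
Lemma~\ref{l:subtree} are familiar from quasi-trees and chordal graphs;
see Herzog, Hibi and Zheng~\cite{HHZ} and \cite{FH}. Our lowering step
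amounts to trading a generator for its neighbor toward the root, at the
last index where two exponent vectors differ. This exchange is used
in~\cite{Morse} to build the matching, and by Lu, Shan and
Wang~\cite[Section~3]{LSW} to show that $I^r$ has linear quotients when
$I$ has a linear resolution. Cook~\cite{C} resolves other ideals on
collapsible cubical complexes coming from order ideals of lattice
points. Finally, our sign condition is a special case of the one that
Cottle and Veinott~\cite{CV} use for polyhedra with a least element.

\section{Setup}

Throughout, $R=\sfk[x_1,\dots,x_n]$ is a polynomial ring over a field
$\sfk$. We write $[q]=\{1,\dots,q\}$, and $\be_1,\dots,\be_q$ is the
standard basis of $\RR^q$.

\begin{chunk}\textbf{Cubical complexes.}\label{ss:cubes}
For $\by\in\ZZ^q$ and $B\subseteq[q]$, the \textbf{unit cube}
$Q(\by,B)\subseteq\RR^q$ is the product whose $i$th factor is the
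interval $[y_i-1,y_i]$ if $i\in B$ and the point $\{y_i\}$ otherwise.
Its vertices are the points $\by-\sum_{i\in A}\be_i$ with
$A\subseteq B$. Looking at one factor at a time, we see that nonempty
faces of unit cubes are unit cubes, and that two unit cubes are disjoint
or meet in a common face. So for each finite set $P\subseteq\ZZ^q$,
\[
K(P)=\{\text{unit cubes all of whose vertices lie in }P\}
\]
is a polyhedral cell complex.
\end{chunk}

\begin{chunk}\textbf{Cellular resolutions.}
Let $X$ be a finite polyhedral cell complex whose vertices are labeled
by monomials, and let $J$ be the ideal that the labels generate. For a
cell $C$, let $m_C$ be the least common multiple of the labels of its
vertices. The complex of free modules $\FF_X$ has one basis element
$\bu_C$ for each nonempty cell $C$, in homological degree $\dim C$ and
multidegree $m_C$. Its differential is
\[
\partial(\bu_C)=\sum_{C'\text{ a facet of }C}
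\varepsilon(C,C')\,\frac{m_C}{m_{C'}}\,\bu_{C'},
\]
where the signs $\varepsilon(C,C')$ are those of the cellular chain
complex of $X$. Sending each vertex to its label gives an augmentation
$\FF_X\to J$. If this is a resolution, we say that $X$
\textbf{supports} it. It is then \textbf{minimal} exactly when
$m_{C'}\ne m_C$ in every term above.

For a monomial $w$, let $X_{\le w}$ be the subcomplex formed by the
cells all of whose vertex labels divide $w$.
\end{chunk}

\begin{lemma}[{\cite[Proposition~1.2]{BS}}]\label{l:BS}
The complex $X$ supports a free resolution of $J$ if and only if, for
every monomial $w$, the subcomplex $X_{\le w}$ is empty or acyclic over
$\sfk$.
\end{lemma}

\begin{proof}
In multidegree $w$, the complex $\FF_X\to J\to0$ is zero if $X_{\le w}$
is empty, and is the augmented chain complex of $X_{\le w}$ over $\sfk$
otherwise.
\end{proof}

\begin{chunk}\textbf{Ideals resolved by trees.}\label{ss:tree}
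From now on $I$ is an ideal of projective dimension one, minimally
generated by square-free monomials $m_0,\dots,m_q$. By
\cite[Theorem~27]{FH}, some tree with vertex labels $m_0,\dots,m_q$
supports a minimal free resolution of $I$. Fix any such tree $G$ and any
root. Number the vertices $0,\dots,q$ so that the numbers increase along
every path starting at the root, and let $m_i$ be the label of vertex
$i$. The root is then $0$, and each $i\in[q]$ has a neighbor
$\tau(i)<i$ on its path to the root. A \textbf{subtree} is a nonempty
set of vertices that induces a connected subgraph of $G$.
\end{chunk}

\begin{lemma}\label{l:subtree}
For each variable $x$, the set $S_x=\{i : x\nmid m_i\}$ is empty or a
subtree.
\end{lemma}

\begin{proof}
Since the $m_i$ are square-free, $S_x$ is the vertex set of $G_{\le w}$
for $w=x_1\cdots x_n/x$. Apply Lemma~\ref{l:BS}.
\end{proof}

\begin{example}\label{e:path}
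We borrow the running example of~\cite{Powers}. The ideal
$I=(x_1x_2,\,x_2x_3,\,x_3x_4)$ is resolved by the path with consecutive
vertices $0,1,2$. Here $S_{x_1}=\{1,2\}$, $S_{x_2}=\{2\}$,
$S_{x_3}=\{0\}$ and $S_{x_4}=\{0,1\}$.
\end{example}

\section{Powers of trees and their subcomplexes}

In this section we recall the complex $\Gr$, recognize it as a complex
of the form $K(P)$, and contract the subcomplexes that will be needed
for exactness.

Fix $r>0$, let $\bff_0,\dots,\bff_q$ be the standard basis of
$\ZZ^{q+1}$, and set
\[
\cH_r=\{\ba\in\ZZ^{q+1} : a_0+\dots+a_q=r\},\qquad
\cN_r=\cH_r\cap\ZZ_{\ge0}^{q+1}.
\]
For a set $S$ of vertices of $G$, write $\ba(S)=\sum_{j\in S}a_j$. Let
$D_i$ be the set of vertices whose path to the root contains $i$. In
particular $i\in D_i$, and $D_0$ is the set of all vertices.

\begin{definition}[{\textbf{The complex $\Gr$} \cite[Section~3]{Powers}}]
Let $\varphi\colon\ZZ^{q+1}\to\ZZ^q$ be the linear map
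$\varphi(\ba)=(\ba(D_1),\dots,\ba(D_q))$, and let
$\supp(\bb)=\{i\in[q] : b_i\neq0\}$. Then
\[
\Gr=\{\,Q(\varphi(\bb),B) : \bb\in\cN_r,\ B\subseteq\supp(\bb)\,\}.
\]
\end{definition}

We need two identities. First, $\{\tau(j),j\}$ is the only edge with
exactly one endpoint in $D_j$, so
\begin{equation}\label{eq:step}
\varphi(\bff_i-\bff_{\tau(i)})=\be_i\qquad\text{for } i\in[q].
\end{equation}
Second, let $S$ be a subtree and let $s=\min S$ be its vertex nearest
the root. Then $D_s$ is the disjoint union of $S$ and the sets $D_j$
with $j\notin S$ and $\tau(j)\in S$. Hence, for $\ba\in\cH_r$ and
$\by=\varphi(\ba)$, and with the convention $y_0=r$,
\begin{equation}\label{eq:mass}
\ba(S)=y_s-\sum_{j\notin S,\ \tau(j)\in S}y_j .
\end{equation}
In particular, $\varphi$ restricts to a bijection $\cH_r\to\ZZ^q$. It is
onto by \eqref{eq:step}, and one-to-one by \eqref{eq:mass} applied to
single vertices.

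\begin{lemma}\label{l:full}
We have $\Gr=K(\varphi(\cN_r))$. In particular, $\Gr$ is a polyhedral
cell complex.
\end{lemma}

\begin{proof}
Every unit cube is $Q(\varphi(\bb),B)$ for some $\bb\in\cH_r$ and
$B\subseteq[q]$. By \eqref{eq:step}, its vertices correspond to the
vectors $\bb-\sum_{i\in A}(\bff_i-\bff_{\tau(i)})\in\cH_r$ with
$A\subseteq B$. These vectors are all nonnegative if $\bb\in\cN_r$ and
$b_i\ge1$ for all $i\in B$. The converse follows by taking $|A|\le1$.
\end{proof}

\begin{chunk}\textbf{Contracting subcomplexes.}
Call an inequality $\bc\cdot\by=c_1y_1+\dots+c_qy_q\le d$
\textbf{triangular} if $c_k<0$ implies $c_1=\dots=c_{k-1}=0$. The next
lemma is the heart of the proof.
\end{chunk}

\begin{lemma}\label{l:contract}
Let $P\subseteq\ZZ^q$ be the set of integer solutions of a system of
triangular inequalities. If $P$ is finite and nonempty, then $K(P)$ is
contractible.
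\end{lemma}

\begin{proof}
We use induction on $|P|$, the case of one point being clear. If
$|P|>1$, let $k$ be the largest index such that $y_k$ is not constant
on $P$, and let $h$ be the maximum of $y_k$ on $P$. The set
\[
P'=\{\by\in P : y_k\le h-1\}
\]
is nonempty, smaller than $P$, and again defined by triangular
inequalities. So $K(P')$ is contractible.

We claim that $\by-\be_k\in P$ whenever $\by\in P$ and $y_k=h$. Choose
$\bz\in P'$, and take an inequality of the system, with coefficient
vector $\bc$ and bound $d$. If $c_k\ge0$, then
$\bc\cdot(\by-\be_k)\le\bc\cdot\by\le d$. If $c_k<0$, then $c_j=0$ for
$j<k$, while $y_j=z_j$ for $j>k$ by the choice of $k$. Therefore
\[
\bc\cdot(\by-\be_k)=\bc\cdot\bz+c_k(h-1-z_k)\le\bc\cdot\bz\le d,
\]
and the claim holds.

A cube of $K(P)$ that is not in $K(P')$ has $k$th factor $[h-1,h]$ or
$\{h\}$. In the second case, the claim shows that enlarging this factor
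to $[h-1,h]$ gives another cube of $K(P)$. Hence replacing $y_k$ by
$\min(y_k,h-t)$, for $0\le t\le1$, is a deformation retraction of
$K(P)$ onto $K(P')$.
\end{proof}

\begin{proposition}[\textbf{Lower bounds on subtrees}]\label{p:bounds}
Let $\cA$ be the set of all $\ba\in\cN_r$ satisfying some collection of
conditions $\ba(S)\ge d$, where each $S$ is a subtree and each $d$ is
an integer. Then $K(\varphi(\cA))$ is empty or contractible.
\end{proposition}

\begin{proof}
The conditions $a_i\ge0$ have the same form, with $S=\{i\}$. So $\cA$
is cut out of $\cH_r$ by conditions $\ba(S)\ge d$. By \eqref{eq:mass},
the finite set $\varphi(\cA)$ is cut out of $\ZZ^q$ by the inequalities
\[
-y_s+\sum_{j\notin S,\ \tau(j)\in S}y_j\le-d,\qquad\text{where } s=\min S.
\]
Every $j$ in the sum satisfies $j>\tau(j)\ge s$, and $y_s$ is a
constant when $s=0$. Thus these inequalities are triangular, and
Lemma~\ref{l:contract} applies.
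\end{proof}

\begin{example}
In Example~\ref{e:path} we have $\varphi(\ba)=(a_1+a_2,a_2)$, and
$\varphi(\cN_2)$ is given by $0\le y_2\le y_1\le2$. So
$\overline{G^2}$ consists of the square $[1,2]\times[0,1]$ and the edges
$[0,1]\times\{0\}$ and $\{2\}\times[1,2]$, with their faces. The
contraction first shrinks the edge $\{2\}\times[1,2]$, then flattens the
square onto its bottom side, and finally shrinks $[0,2]\times\{0\}$ to
the origin.
\end{example}

\section{Minimal resolutions of $I^r$ on cubes}

For $\ba\in\cN_r$, label the vertex $\varphi(\ba)$ of $\Gr$ by
$\bfm^{\ba}=m_0^{a_0}\cdots m_q^{a_q}$. These monomials generate $I^r$.
We can now answer Question~\ref{q:main}.

\begin{theorem}[{\cite[Section~4]{Powers}}]\label{t:main}
Let $G$ be a tree supporting a minimal free resolution of a square-free
monomial ideal $I$ of projective dimension one. For every $r>0$, the
polyhedral cell complex $\Gr$ supports a minimal free resolution of
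$I^r$.
\end{theorem}

\begin{proof}
\textit{Exactness.} Let $w$ be a monomial such that $(\Gr)_{\le w}$ is
nonempty. Since the $m_i$ are square-free, a variable $x$ has exponent
$r-\ba(S_x)$ in $\bfm^{\ba}$. Hence $\bfm^{\ba}$ divides $w$ if and only
if
\[
\ba(S_x)\ge r-\deg_x(w)\qquad\text{for every variable } x.
\]
Let $\cA\subseteq\cN_r$ be the nonempty set defined by these conditions,
so that $(\Gr)_{\le w}=K(\varphi(\cA))$ by Lemma~\ref{l:full}. The
conditions with $S_x=\varnothing$ do not involve $\ba$ and may be
dropped. The other sets $S_x$ are subtrees by Lemma~\ref{l:subtree}. So
$(\Gr)_{\le w}$ is contractible by Proposition~\ref{p:bounds}, and $\Gr$
supports a free resolution of $I^r$ by Lemma~\ref{l:BS}.

\textit{Minimality.} The facets of a cube $C=Q(\by,B)$ of $\Gr$ come in
opposite pairs
\[
C_i^+=Q(\by,B\smallsetminus\{i\})\quad\text{and}\quad
C_i^-=C_i^+-\be_i,\qquad i\in B.
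\]
By \eqref{eq:step}, translation by $-\be_i$ multiplies the label of each
vertex of $C_i^+$ by $m_{\tau(i)}/m_i$. Taking least common multiples
gives
\begin{equation}\label{eq:ratio}
m_{C_i^-}\big/m_{C_i^+}=m_{\tau(i)}\big/m_i .
\end{equation}
Neither of the minimal generators $m_i$ and $m_{\tau(i)}$ divides the
other, so neither of $m_{C_i^+}$ and $m_{C_i^-}$ divides the other. Both
divide $m_C$, and therefore neither equals $m_C$.
\end{proof}

\begin{chunk}\textbf{Consequences.}
The proof did not require a formula for the differential, but the one
in~\cite{Powers} is now immediate. Set $\ell_i=\lcm(m_i,m_{\tau(i)})$.
Since $m_C=\lcm(m_{C_i^+},m_{C_i^-})$, equation \eqref{eq:ratio} and the
usual orientation of the cube $C=Q(\by,B)$ give
\begin{equation}\label{eq:diff}
\partial(\bu_C)=\sum_{i\in B}(-1)^{|\{j\in B\,:\,j<i\}|}
\left(\frac{\ell_i}{m_i}\,\bu_{C_i^+}
-\frac{\ell_i}{m_{\tau(i)}}\,\bu_{C_i^-}\right).
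\end{equation}
The next two statements are also from~\cite{Powers}. There the second
one is proved first and used to obtain the theorem.
\end{chunk}

\begin{corollary}[\textbf{Betti numbers and projective dimension}]
The $t$th Betti number of $I^r$ is $\binom qt\binom{q+r-t}{q}$ for
$0\le t\le r$, and is $0$ for $t>r$. Hence $\pd_R I^r=\min(q,r)$.
\end{corollary}

\begin{proof}
To give a $t$-dimensional cube $Q(\varphi(\bb),B)$ of $\Gr$ is to give a
$t$-element set $B\subseteq[q]$ and the vector
$\bb-\sum_{i\in B}\bff_i$, which can be any vector in
$\ZZ_{\ge0}^{q+1}$ with sum $r-t$.
\end{proof}

\begin{corollary}[\textbf{The Rees algebra}]\label{c:rees}
The kernel of the map $R[T_0,\dots,T_q]\to R[It]$, $T_i\mapsto m_it$, is
generated by the regular sequence
\[
g_i=\frac{\ell_i}{m_i}\,T_i-\frac{\ell_i}{m_{\tau(i)}}\,T_{\tau(i)},
\qquad i\in[q].
\]
In particular, $I$ is of linear type.
\end{corollary}

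\begin{proof}
Identify the basis element of the vertex $\varphi(\ba)$ with
$T^{\ba}=T_0^{a_0}\cdots T_q^{a_q}$. The augmentation of $\FF_{\Gr}$
then becomes the given map in $T$-degree $r$. By \eqref{eq:diff}, the
edge $Q(\varphi(\bb),\{i\})$ has boundary $T^{\bb-\bff_i}g_i$. So the
$g_i$ generate the kernel, by Theorem~\ref{t:main}. The kernel has
height $q$, because $\dim R[It]=n+1$. The $g_i$ are homogeneous for the
positive grading with $\deg T_i=\deg m_i$, so they form a regular
sequence.
\end{proof}

\begin{chunk}\textbf{An application to products.}
Proposition~\ref{p:bounds} allows arbitrary subtrees, so the argument
also applies beyond powers. For a subtree $S$, let $I_S=(m_i : i\in S)$.
\end{chunk}

\begin{corollary}\label{c:products}
Let $S_1,\dots,S_r$ be subtrees of $G$, and let
\[
\mathcal B=\{\bff_{i_1}+\dots+\bff_{i_r} : i_p\in S_p
\text{ for all } p\in[r]\}.
\]
Then the subcomplex $K(\varphi(\mathcal B))$ of $\Gr$ supports a minimal
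free resolution of $I_{S_1}\cdots I_{S_r}$.
\end{corollary}

\begin{proof}
Given $\ba\in\cN_r$, take $a_i$ copies of each vertex $i$. Then
$\ba\in\mathcal B$ exactly when the $r$ copies can be matched with the
indices $p\in[r]$ so that $p$ receives a copy of a vertex of $S_p$. By
Hall's marriage theorem~\cite{H}, this holds if and only if
\[
\ba(U)\ge|\{p : S_p\subseteq U\}|\qquad
\text{for every set $U$ of vertices.}
\]
Both sides are additive over the connected components of $U$, so it is
enough to let $U$ range over subtrees. Add these conditions to those
defining $\cA$ in the proof of Theorem~\ref{t:main}. The rest of that
proof is unchanged.
\end{proof}

\end{document}
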